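\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wid}{wd}

\title{On weight vectors in the minimization of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 An integral form of degree $d$ in $n+1$ variables which is not minimal at a prime $p$ can be improved by a unimodular
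 substitution followed by a rescaling $x_a\mapsto p^{w_a}x_a$. We prove that exponents with $0\le w_a\le d^{n-1}$ always suffice,
 which settles a conjecture of Elsenhans--Stoll. We also show that the optimal bound is asymptotic to $d^{n-1}$ as $d\to\infty$,
 and that it is $(d-1)^{n+O(\log n)}$ for fixed $d\ge 3$ and $n\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A projective hypersurface over $\Q$ has many equations with integer coefficients. To minimize it at a prime $p$ is to find one whose
invariants have the least possible $p$-adic valuation. Koll\'ar \cite{Kol} expressed this problem by an arithmetic version of
the Hilbert--Mumford criterion. Let $F\in\Z[x_0,\ldots,x_n]$ be a non-zero form of degree $d$. A weight system is a pair $(T,w)$ of
a matrix $T\in\GL_{n+1}(\Z)$ and a weight vector $w\in\Z_{\ge 0}^{n+1}$. Put ${}^T\!F(x)=F(xT)$.
One says that $F$ is unstable at $p$ for $(T,w)$ if
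\begin{equation}\label{eq:unstable}
 v_p\bigl({}^T\!F(p^{w_0}x_0,\ldots,p^{w_n}x_n)\bigr)>\frac{d}{n+1}(w_0+\cdots+w_n),
\end{equation}
where $v_p$ of a polynomial is the least valuation of its coefficients. In this case, dividing the form on the left by the largest possible
power of $p$ gives an integral equation of the same hypersurface, at which every non-vanishing homogeneous invariant of positive degree has smaller valuation.
If there is no such weight system, $F$ is called semistable at $p$.

To make this into an algorithm, one has to know which weight vectors need to be tried. Following Elsenhans--Stoll \cite[Definition 1.4]{ES},
we call a subset $S\subset\Z_{\ge 0}^{n+1}$ a complete set of weight vectors for $(n,d)$ if, for every prime $p$, every form of degree $d$
in $n+1$ variables which is unstable at $p$ for some weight system is unstable at $p$ for a weight system $(T',w')$ with $w'\in S$.
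Koll\'ar \cite[1.9]{Kol} asked whether there is always a finite complete set. Elsenhans--Stoll answered this by giving a complete set with entries
at most $2nd^{n-1}$, and they predicted a better bound:

\begin{conj}[{\cite[Conjecture 1.5]{ES}}]\label{conj:ES}
 For all $n,d\ge 1$, there exists a complete set of weight vectors for $(n,d)$ with all entries at most $d^{n-1}$.
\end{conj}

The case $n=1$ is immediate, and the case $n=2$ of plane curves is \cite[Theorem 1.6]{ES}. Our first result covers all dimensions.

\begin{thm}[Theorem \ref{thm:main} (i)]\label{thm:intro-1}
 Conjecture \ref{conj:ES} holds for all $n$ and $d$.
\end{thm}

Let $B(n,d)$ be the least integer $B$ such that $\{0,\ldots,B\}^{n+1}$ is a complete set. We do not compute $B(n,d)$ exactly,
but we determine its growth in each variable. The conjectured bound turns out to be asymptotically optimal in large degree,
whereas in large dimension it can be improved by an exponential factor.

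\begin{thm}[Theorem \ref{thm:main} (ii)--(iv)]\label{thm:intro-2}
 For fixed $n\ge 2$, we have $\lim_{d\to\infty}B(n,d)/d^{n-1}=1$. For $d\ge 3$ and $n\ge d+1$, we have
 \[
  (d-1)^{n-d-1}\le B(n,d)\le 2(n+1)(d-1)^{n-1}.
 \]
\end{thm}

The upper bounds are valid over every discrete valuation ring, and they are attained without changing the matrix $T$.
The lower bounds hold for each prime separately, even if only smooth hypersurfaces are considered.

Let us describe the proofs. We combine a weight vector and the power of $p$ to be divided out into a single integral linear function $y$ on
the set $J$ of exponents of monomials of degree $d$. If $y=y'+y''$, and $y'$ and $y''$ never have opposite signs on $J$, then any form
improved by $y$ is improved by $y'$ or by $y''$. So only the functions which have no such decomposition matter. Suppose that two entries of $y$
differ by more than $d^{n-1}$. Then Minkowski's theorem, applied to a projection of the lattice of all such functions along $y$, gives an integral
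function $y'\notin\R y$ whose distance from $\theta y$ is less than $1$ at each point of $J$, for some $0\le\theta<1$.
Integrality forces each value of $y'$ to lie between $0$ and the corresponding value of $y$, and thus $y$ decomposes.
This proves Theorem \ref{thm:intro-1}. The argument applies to representations of arbitrary split reductive groups; see Theorem \ref{thm:reductive}.
The upper bound in Theorem \ref{thm:intro-2} comes from an estimate of Gram determinants.
For the lower bounds, we exhibit sets of monomials that can be destabilized only by large weights, and we use the Bruhat decomposition to show that
a change of coordinates does not help.

Several ingredients have a history in other subjects. Sign-compatible decompositions go back to Graver \cite{Gra}, and their use
together with circuits, as in Lemma \ref{lem:circuits}, is standard (see \cite[Chapter 4]{Stu}). Frank--Tardos \cite{FT} used simultaneous Diophantine
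approximation to replace a vector by a smaller one with the same signs on a finite set. Franks--Reichenbach \cite{FR} showed that the weight margin of
forms of degree at least $3$ is exponentially small in the number of variables, a phenomenon close to the one in Section \ref{subsec:dimension}.
For a description of minimization on the Bruhat--Tits building, where one also allows extensions of the base field, we refer to Stern--Wewers \cite{SW}.

In Section \ref{sec:weights}, we state the main theorem and translate it into a question about lattices.
The upper bounds are proved in Section \ref{sec:upper}. In Section \ref{sec:lower}, we give a criterion for lower bounds, and apply it
first in large degree and then in large dimension.

\medbreak
\noindent{\bfseries Notation}\quad
Let $n,d\ge 1$ be integers. We write $e_0,\ldots,e_n$ for the standard basis of $\R^{n+1}$, $\langle-,-\rangle$ for the standard inner product,
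and $\lVert-\rVert$ for the Euclidean norm. The sum of the entries of a vector $y$ is denoted by $\Sigma y$, and its width is
$\wid(y)=\max_ay_a-\min_ay_a$. We put
\[
 \one=e_0+\cdots+e_n,\qquad c=\frac{d}{n+1}\one,\qquad J=\{i\in\Z_{\ge0}^{n+1}\mid \Sigma i=d\},
\]
and $x^i=x_0^{i_0}\cdots x_n^{i_n}$ for $i\in J$. Thus the right hand side of \eqref{eq:unstable} is $\langle c,w\rangle$.

\section{Weight vectors}\label{sec:weights}
Let $R$ be a discrete valuation ring with normalized valuation $v$.

\begin{defn}
 Let $F=\sum_{i\in J}a_ix^i$ be a non-zero form over $R$. A vector $w\in\Z_{\ge0}^{n+1}$ destabilizes $F$ if
 $v(a_i)+\langle i,w\rangle>\langle c,w\rangle$ for every $i\in J$.
\end{defn}

For $R=\Z_{(p)}$, the inequality \eqref{eq:unstable} says that $w$ destabilizes ${}^T\!F$.
Hence the theorem below contains Theorems \ref{thm:intro-1} and \ref{thm:intro-2}.

\begin{thm}\label{thm:main}
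 \begin{enumerate}
  \item If a form of degree $d$ in $n+1$ variables over $R$ has a destabilizing vector, then it has one with smallest entry $0$ and
	largest entry at most $d^{n-1}$. In particular, $B(n,d)\le d^{n-1}$.
  \item If $d\ge3$, the same statement holds with $2(n+1)(d-1)^{n-1}$ in place of $d^{n-1}$.
  \item For each $n\ge2$, we have $\liminf_{d\to\infty}B(n,d)/d^{n-1}\ge1$.
  \item If $d\ge 3$ and $n\ge d+1$, we have $B(n,d)\ge(d-1)^{n-d-1}$.
 \end{enumerate}
\end{thm}

The rest of this section prepares the proofs of (i) and (ii). Let $M$ be a free abelian group of finite rank, $N$ its dual, and
$A\subset M$ a finite set which spans $M_\R$. The pairing of $M_\R$ and $N_\R$ is again denoted by $\langle-,-\rangle$.

\begin{defn}
 A non-zero element $y\in N$ is $A$-decomposable if $y=y'+y''$ for non-zero $y',y''\in N$ such that
 $\langle a,y'\rangle\langle a,y''\rangle\ge0$ for every $a\in A$. Otherwise it is $A$-indecomposable.
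\end{defn}

The sign condition means that $\langle a,y'\rangle$, or equivalently $\langle a,y''\rangle$, lies in the closed interval with end points $0$ and
$\langle a,y\rangle$. An $A$-indecomposable element is primitive in $N$.

\begin{lem}\label{lem:descent}
 Let $\chi\in M_\R$, and let $\nu_a\in\Z_{\ge0}\cup\{\infty\}$ be given for each $a\in A$. If the set
 \[
  Y=\{y\in N\mid \langle\chi,y\rangle<0,\ \nu_a+\langle a,y\rangle\ge0\ (a\in A)\}
 \]
 is non-empty, then it contains an $A$-indecomposable element.
\end{lem}

\begin{proof}
 Choose $y\in Y$ for which the integer $\sum_{a\in A}\lvert\langle a,y\rangle\rvert$ is minimal. It is non-zero, since $\langle\chi,y\rangle<0$.
 Suppose that $y=y'+y''$ is a decomposition as in the definition. We may assume $\langle\chi,y'\rangle<0$. For every $a\in A$ we have
 $\langle a,y'\rangle\ge\min\{0,\langle a,y\rangle\}\ge-\nu_a$, so $y'\in Y$. We also have
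 $\lvert\langle a,y\rangle\rvert=\lvert\langle a,y'\rangle\rvert+\lvert\langle a,y''\rangle\rvert$, and $\langle a,y''\rangle\neq0$ for some $a$
 because $A$ spans $M_\R$. This contradicts the choice of $y$.
\end{proof}

For hypersurfaces, we take $A=J$ and the dual lattices
\[
 M_d=\{i\in\Z^{n+1}\mid \Sigma i\in d\Z\},\qquad N_d=\Z^{n+1}+\tfrac1d\Z\one .
\]
The set $J$ generates $M_d$. Therefore $y\in\R^{n+1}$ lies in $N_d$ if and only if $\langle i,y\rangle\in\Z$ for all $i\in J$,
and it is primitive in $N_d$ if and only if these integers have greatest common divisor $1$.

\begin{prop}\label{prop:translation}
 If a form $F$ over $R$ has a destabilizing vector, then it is destabilized by $y-(\min_ay_a)\one$ for some $J$-indecomposable $y\in N_d$.
\end{prop}

\begin{proof}
 Write $F=\sum_ia_ix^i$, and consider the set $Y\subset N_d$ of Lemma \ref{lem:descent} for $\chi=c$ and $\nu_i=v(a_i)$.
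 Suppose that $w$ destabilizes $F$. The integer $l=\min_i(v(a_i)+\langle i,w\rangle)$ is greater than $\langle c,w\rangle$.
 As $\langle i,\one\rangle=\langle c,\one\rangle=d$, the vector $w-\frac ld\one$ belongs to $Y$.
 Thus $Y$ contains a $J$-indecomposable element $y$. It satisfies $v(a_i)+\langle i-c,y\rangle>0$ for all $i\in J$.
 These inequalities are not affected by adding a multiple of $\one$ to $y$, and $y-(\min_ay_a)\one$ lies in $\Z_{\ge0}^{n+1}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
By Proposition \ref{prop:translation}, parts (i) and (ii) of Theorem \ref{thm:main} are consequences of the next statement.

\begin{prop}\label{prop:width}
 Let $y\in N_d$ be $J$-indecomposable.
 \begin{enumerate}
  \item We have $\wid(y)\le d^{n-1}$.
  \item If $d\ge3$, we have $\wid(y)\le 2(n+1)(d-1)^{n-1}$.
 \end{enumerate}
\end{prop}

\subsection{The conjectured bound}
We deduce (i) from a lemma on general $(M,N,A)$. Assume that the rank $r$ of $M$ is at least $2$.

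\begin{lem}\label{lem:Minkowski}
 Let $\xi_1,\ldots,\xi_{r-1},u$ be a basis of $M_\R$, and $D$ the absolute value of its determinant with respect to a $\Z$-basis of $M$.
 Assume that every $a\in A$ can be written as
 \begin{equation}\label{eq:prism}
  a=tu+\sum_{j=1}^{r-1}t_j\xi_j\qquad\text{with $t,t_j\in\R$ and $\sum_{j=1}^{r-1}\lvert t_j\rvert\le1$.}
 \end{equation}
 Then every $A$-indecomposable $y\in N$ satisfies $\lvert\langle u,y\rangle\rvert\le D$.
\end{lem}

\begin{proof}
 Put $h=\langle u,y\rangle$, and suppose $\lvert h\rvert>D$. Let
 \[
  \pi\colon N_\R\to u^\perp;\quad z\mapsto z-\frac{\langle u,z\rangle}{h}y
 \]
 be the projection along $y$. We use $\xi_1,\ldots,\xi_{r-1},u$ as coordinates on $N_\R$. In these coordinates $N$ has covolume $D$, and
 $u^\perp$ is identified with $\R^{r-1}$.

 Since $y$ is primitive, it is part of a $\Z$-basis $z_1,\ldots,z_{r-1},y$ of $N$. Replacing each $z_j$ by $\pi(z_j)$ does not change
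 the determinant of this basis. After the replacement, the last coordinates of the $r$ vectors are $0,\ldots,0,h$.
 Hence $\pi(N)$ is a lattice in $\R^{r-1}$ of covolume $D/\lvert h\rvert<1$. By Minkowski's convex body theorem, it has a non-zero point in
 the open cube $(-1,1)^{r-1}$. In other words, there exists $y'\in N$ with $\pi(y')\neq0$ and $\lvert\langle\xi_j,\pi(y')\rangle\rvert<1$ for all $j$.
 After adding an integer multiple of $y$ to $y'$, we may assume that $\theta=\langle u,y'\rangle/h$ satisfies $0\le\theta<1$.

 Let $a\in A$. By \eqref{eq:prism} and $\langle u,\pi(y')\rangle=0$, we have
 \[
  \lvert\langle a,y'\rangle-\theta\langle a,y\rangle\rvert=\lvert\langle a,\pi(y')\rangle\rvert<1 .
 \]
 The number $\theta\langle a,y\rangle$ lies in the closed interval with end points $0$ and $\langle a,y\rangle$.
 These end points are integers, so the integer $\langle a,y'\rangle$ lies in the same interval.
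 Both $y'$ and $y-y'$ are non-zero, because their images under $\pi$ are non-zero. Therefore $y$ is $A$-decomposable, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:width} (i)]
 Let $a\neq b$ be two indices. We take $u=e_a-e_b$, and for the $\xi$'s we take the $n$ vectors $de_j$ with $j\neq a$. For $i\in J$ we have
 \[
  i=i_au+\frac{i_a+i_b}{d}\,de_b+\sum_{j\neq a,b}\frac{i_j}{d}\,de_j ,
 \]
 which is an expression of the form \eqref{eq:prism}. The determinant of our basis with respect to $e_0,\ldots,e_n$ is $\pm d^n$, and $M_d$ has
 index $d$ in $\Z^{n+1}$. Hence $D=d^{n-1}$, and Lemma \ref{lem:Minkowski} gives $\lvert y_a-y_b\rvert\le d^{n-1}$.
\end{proof}

This completes the proof of Conjecture \ref{conj:ES}. It also bounds the $p$-adic precision needed to test semistability.

\begin{cor}
 Whether a non-zero form $F\in\Z[x_0,\ldots,x_n]$ of degree $d$ is semistable at $p$ depends only on $F$ modulo $p^l$, where
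 $l=\lfloor nd^n/(n+1)\rfloor+1$.
\end{cor}

\begin{proof}
 A weight vector $w$ as in Theorem \ref{thm:main} (i) satisfies $\Sigma w\le nd^{n-1}$, and hence $\langle c,w\rangle<l$.
 For such $w$, the validity of \eqref{eq:unstable} is unchanged when a multiple of $p^l$ is added to $F$.
\end{proof}

Lemmas \ref{lem:descent} and \ref{lem:Minkowski} also apply to other minimization problems.
Let $K$ be a finite extension of $\Q_p$ with ring of integers $R$ and uniformizer $\varpi$. Let $G$ be a split reductive group over $R$,
with a split maximal torus whose character and cocharacter lattices are $M$ and $N$. Let $V$ be a representation of $G$ on a finite free
$R$-module whose weights belong to $A$, and let $\chi$ be a character of $G$.

\begin{thm}\label{thm:reductive}
 Let $f\in V$, and suppose that some $g\in G(K)$ satisfies $gf\in V$ and $v(\chi(g))<0$. Then there is such an element of the form
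 $g=y(\varpi)k$, where $k\in G(R)$, and $y\in N$ satisfies $\lvert\langle u,y\rangle\rvert\le D$ for every basis $\xi_1,\ldots,\xi_{r-1},u$
 as in Lemma \ref{lem:Minkowski}.
\end{thm}

\begin{proof}
 By the Cartan decomposition $G(K)=\bigcup_{y\in N}G(R)y(\varpi)G(R)$ (see \cite[3.3.3]{Tit}), we may assume $g=y(\varpi)k$ with $k\in G(R)$.
 Let $\nu_a$ be the valuation of the component of $kf$ of weight $a$. The two conditions on $y(\varpi)k$ say exactly that $y$ belongs to
 the set $Y$ of Lemma \ref{lem:descent}. So $y$ can be chosen $A$-indecomposable, and Lemma \ref{lem:Minkowski} applies.
\end{proof}

\begin{rem}
 Let $V$ be any polynomial representation of $\GL_{n+1}$ which is homogeneous of degree $d$, and let $\mathbb{G}_m$ act on it by scalars.
 We may take $G=(\GL_{n+1}\times\mathbb{G}_m)/\{(t,t^{-d})\}$, $M=M_d$ and $A=J$. So the bound $d^{n-1}$ holds for $V$ as well.
 An example is the space of Pl\"ucker coordinates of $k$-dimensional spaces of forms of degree $d'$, for which $d=kd'$.
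\end{rem}

\subsection{An improvement in large dimension}
In this subsection we assume $d\ge3$ and put $q=d-1$.

\begin{defn}
 A circuit is a primitive element $y\in N_d$ such that the hyperplane $y^\perp$ is spanned by $J\cap y^\perp$.
\end{defn}

Proposition \ref{prop:width} (ii) will follow from two lemmas.

\begin{lem}\label{lem:circuits}
 Every $J$-indecomposable $y\in N_d$ is a linear combination of at most $n+1$ circuits, with coefficients in the interval $(0,1]$.
\end{lem}

\begin{proof}
 Let $C$ be the cone of all $z\in\R^{n+1}$ such that, for $i\in J$, we have $\langle i,z\rangle\ge0$ whenever $\langle i,y\rangle\ge0$,
 and $\langle i,z\rangle\le0$ whenever $\langle i,y\rangle\le0$. It is a rational polyhedral cone containing $y$. It contains no line, as $J$ spans $\R^{n+1}$.
 Each extremal ray of $C$ is orthogonal to $n$ linearly independent elements of $J$, so it is generated by a circuit.
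 By Carath\'eodory's theorem, $y=\sum_j\alpha_jy^{(j)}$ with at most $n+1$ circuits $y^{(j)}\in C$ and with $\alpha_j>0$.
 If some $\alpha_j$ were greater than $1$, then $y-y^{(j)}$ would be a non-zero element of $C\cap N_d$, and $y$ would be $J$-decomposable.
\end{proof}

\begin{lem}\label{lem:circuit-width}
 Every circuit $y$ satisfies $\wid(y)<2q^{n-1}$.
\end{lem}

\begin{proof}
 We first reduce to the case where the entries of $y$ are distinct. Let $y'\in\R^{n'+1}$ be the list of the distinct entries of $y$.
 We have $n'\ge1$, since $y$ is non-zero and orthogonal to an element of $J$. Let $\phi\colon\R^{n+1}\to\R^{n'+1}$ be the map which adds up
 the coordinates at which $y$ takes the same value. Then $\langle i,y\rangle=\langle\phi(i),y'\rangle$, and $\phi$ maps $y^\perp$ onto $y'^\perp$
 and $J$ onto the corresponding set for $n'$. Hence $y'$ is a circuit for $(n',d)$ of the same width. As $n'\le n$, we may replace $y$ by $y'$.

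 Let $P$ be an $n\times(n+1)$ matrix whose rows are linearly independent elements of $J\cap y^\perp$. Define $z\in\Z^{n+1}$ by
 $\langle x,z\rangle=\det\bigl(\begin{smallmatrix}P\\x\end{smallmatrix}\bigr)$. It is a non-zero multiple of $y$, and
 $\lVert z\rVert^2$ is the Gram determinant of the rows of $P$. For $x\in J$, all row sums of
 $\bigl(\begin{smallmatrix}P\\x\end{smallmatrix}\bigr)$ are equal to $d$, so $d$ divides $\langle x,z\rangle$.
 Thus $z/d\in N_d$. Since $y$ is primitive, we obtain
 \begin{equation}\label{eq:width-Gram}
  \wid(y)\le\sqrt2\,\lVert y\rVert\le\sqrt2\,\lVert z\rVert/d .
 \end{equation}

 Each row of $P$ is of one of the following types.
 \begin{itemize}
  \item A vector $de_a$. In this case $y_a=0$, so the number $n_1$ of these rows is at most $1$.
  \item A vector $qe_a+e_b$ with $a\neq b$. In this case $y_b=-qy_a$, and both entries are non-zero because they are distinct.
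	Let $n_2$ be the number of these rows.
  \item A vector with all entries at most $d-2$. Its squared norm is at most $d(d-2)=q^2-1$. Let $n_3$ be the number of these rows.
 \end{itemize}
 Consider the directed graph on $\{0,\ldots,n\}$ with an edge $a\to b$ for each row $qe_a+e_b$. At most one edge starts at a given vertex and at most one ends there,
 and $\lvert y_a\rvert$ strictly increases along edges. So the graph is a disjoint union of $n+1-n_2=n_1+n_3+1$ directed paths.
 A row $de_a$ makes $a$ an isolated vertex. Hence at most $n_3+1$ of the paths have an edge.
 By the Cauchy--Binet formula, the rows belonging to a path with $l$ edges have Gram determinant
 \[
  1+q^2+\cdots+q^{2l}<\rho q^{2l},\qquad\text{where }\rho=\frac{q^2}{q^2-1}\le\frac43 .
 \]
 The Gram determinant of a family of vectors is at most the product of the Gram determinants of the parts of any partition of the family. Therefore
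 \[
  \lVert z\rVert^2\le d^{2n_1}\cdot\rho^{n_3+1}q^{2n_2}\cdot(q^2-1)^{n_3}=\rho\,d^{2n_1}q^{2(n-n_1)}\le\rho\,d^2q^{2(n-1)} .
 \]
 Now \eqref{eq:width-Gram} gives $\wid(y)\le\sqrt{8/3}\,q^{n-1}<2q^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:width} (ii)]
 The width is a seminorm on $\R^{n+1}$, so the claim follows from Lemmas \ref{lem:circuits} and \ref{lem:circuit-width}.
\end{proof}

\section{Lower bounds}\label{sec:lower}
\subsection{A criterion}
In the definition of a complete set, the matrix $T'$ may differ from $T$. A lower bound for $B(n,d)$ must therefore take all coordinate systems into account.
For a non-empty subset $I\subset J$, we put
\[
 W(I)=\{w\in\Z^{n+1}\mid \langle i-c,w\rangle>0\ (i\in I)\}.
\]

\begin{prop}\label{prop:criterion}
 Assume that there exists $y\in\Q^{n+1}$ with pairwise distinct entries such that $\langle i-c,y\rangle$ is the same positive number for all $i\in I$.
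 Then, for every prime $p$, there is a form $F\in\Z[x_0,\ldots,x_n]$ of degree $d$ with the following properties.
 \begin{enumerate}
  \item The hypersurface $F=0$ is smooth over $\Q$, and $F$ is unstable at $p$ for some weight system.
  \item If $F$ is unstable at $p$ for $(T,w)$, then a permutation of $w$ belongs to $W(I)$.
 \end{enumerate}
 In particular, $B(n,d)\ge\min_{w\in W(I)}\wid(w)$.
\end{prop}

\begin{proof}
 By scaling $y$ and adding a multiple of $\one$, we find $w^\circ\in W(I)\cap\Z_{\ge0}^{n+1}$. Put $f=\sum_{i\in I}x^i$ and
 $F=f+p^l(x_0^d+\cdots+x_n^d)$, where $l>\langle c,w^\circ\rangle$. Then $F$ is unstable at $p$ for $(1,w^\circ)$.
 The Fermat hypersurface is smooth, so $F=0$ is smooth for all but finitely many $l$. We choose such an $l$; this gives (i).

 Suppose that $F$ is unstable at $p$ for $(T,w)$. We regard $\GL_{n+1}(\F_p)$ as the group of graded automorphisms of $\F_p[x_0,\ldots,x_n]$,
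 and $f$ as an element of this ring. Let $V_w$ be the $\F_p$-span of the monomials $x^i$ with $i\in J$ and $\langle i-c,w\rangle>0$.
 By \eqref{eq:unstable}, the reduction of ${}^T\!F$ lies in $V_w$. Hence $gf\in V_w$ for some $g\in\GL_{n+1}(\F_p)$.

 Choose a total order $\preceq$ on $\{0,\ldots,n\}$ such that $a\preceq b$ implies $w_a\le w_b$. Let $B_w$ be the Borel subgroup of automorphisms
 which send each $x_a$ into the span of the $x_b$ with $a\preceq b$. It preserves $V_w$. Let $U_y$ be the group of automorphisms of the form
 $x_a\mapsto x_a+\sum_{y_b>y_a}t_{ab}x_b$. Since the entries of $y$ are distinct, $U_y$ is the unipotent radical of a Borel subgroup containing
 the diagonal torus. By the Bruhat decomposition, $g=\beta\sigma\eta$ with $\beta\in B_w$, a permutation $\sigma$ of the variables, and $\eta\in U_y$.
 Thus $\sigma\eta f\in V_w$.

 All monomials of $f$ have the same weight with respect to $y$, and all monomials of $\eta f-f$ have larger weight.
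 So each $x^i$ with $i\in I$ occurs in $\eta f$, and therefore $\sigma(x^i)\in V_w$. This is (ii).
 The last assertion follows because the largest entry of a weight vector is at least its width.
\end{proof}

\subsection{The case of large degree}
Here we prove Theorem \ref{thm:main} (iii). Fix $n\ge2$. It is enough to let $d$ tend to infinity within one residue class modulo $n+1$, which we also fix.
We put
\[
 E=\{x\in\R^{n+1}\mid\Sigma x=0\},\qquad Q=E\cap\Z^{n+1},\qquad H=\{x\in E\mid x_0=x_n\},
\]
and $u=e_n-e_0$, so that $E=H\oplus\R u$. Determinants in $E$ are computed in the coordinates $x_1,\ldots,x_n$, which identify $Q$ with $\Z^n$. The vectors
\[
 b_j=e_j-\frac{\one}{n+1}\quad(1\le j\le n-1),\qquad b_n=\frac{e_0+e_n}{2}-\frac{\one}{n+1}
\]
span $H$ and satisfy $b_1+\cdots+b_{n-1}+2b_n=0$. Our set $I$ will consist of $n$ points of $J$ near the points $c+db_j$.

Put $L=Q+\Z\,db_1$. The group $L/Q$ is cyclic of order $m=(n+1)/\gcd(d,n+1)$. Let $\psi\colon L\to\Z/m\Z$ be the homomorphism with kernel $Q$ and
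$\psi(db_1)=1$. Since $(n+1)b_1\in Q$, the objects $L$, $m$ and $\psi$ depend only on the residue class of $d$.
Since $c+db_1=de_1$, an element $x\in L$ satisfies $c+x\in\Z^{n+1}$ if and only if $\psi(x)=1$.

Let $f_1$ be a generator of $L\cap\R b_1$. As $db_1\in\Z f_1$, the element $\psi(f_1)$ is a unit of $\Z/m\Z$. We represent it by an integer
$s$ with $1\le s\le m$. For a prime number $t>m$, we put
\[
 a_j=\Bigl(1-\frac1t\Bigr)b_j\quad(1\le j\le n-1),\qquad a_n=\Bigl(1-\frac1t\Bigr)\frac{2t}{2t+s}\,b_n .
\]
These vectors span $H$. The linear relations among them are the multiples of the primitive vector $\kappa=(t,\ldots,t,2t+s)\in\Z^n$.
Note that $\Sigma\kappa=(n+1)t+s\equiv\psi(f_1)\pmod m$. In what follows, the implied constants may depend on $n$ and $t$, but not on $d$.

\begin{lem}\label{lem:basis}
 For each $d$, there is a $\Z$-basis $v_1,\ldots,v_n$ of $L$ with $\psi(v_j)=1$ and $v_j=da_j+O(1)$ for all $j$.
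\end{lem}

\begin{proof}
 We extend $f_1$ to a $\Z$-basis $f_1,\ldots,f_n$ of $L$ such that $f_1,\ldots,f_{n-1}$ span $H$. Let $\alpha\colon\Q^n\to L_\Q$ be the map
 $z\mapsto\sum_jz_ja_j$. For $1\le j\le n$, the inverse image under $\alpha$ of the span of $f_1,\ldots,f_{j-1}$ has dimension $j$.
 Choose a $\Z$-basis $h_1=\kappa,h_2,\ldots,h_n$ of $\Z^n$ adapted to this flag. Then $\alpha(h_j)=\sum_{l<j}\alpha_{lj}f_l$ with $\alpha_{lj}\in\Q$.
 All these choices are independent of $d$.

 We define an isomorphism $\gamma\colon\Z^n\to L$ by
 \[
  \gamma(h_j)=f_j+\sum_{l<j}\gamma_{lj}f_l ,
 \]
 where the $\gamma_{lj}$ are integers with $\lvert\gamma_{lj}-d\alpha_{lj}\rvert\le m$. Because $\psi(f_1)$ is a unit, for each $j\ge2$ we can choose
 $\gamma_{1j}$ so that $\psi(\gamma(h_j))\equiv\Sigma h_j\pmod m$. For $j=1$ this congruence holds by the choice of $s$.
 Hence $\psi(\gamma(z))\equiv\Sigma z\pmod m$ for all $z\in\Z^n$. Moreover $\gamma=d\alpha+O(1)$.
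 The images under $\gamma$ of the standard basis vectors of $\Z^n$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
 Take $v_1,\ldots,v_n$ as in Lemma \ref{lem:basis}, and put $I=\{c+v_1,\ldots,c+v_n\}\subset\Z^{n+1}$.
 All entries of $a_j$ are greater than $-1/(n+1)$, so $I\subset J$ for large $d$.

 Choose $y\in\Q^{n+1}$ with $\langle v_j,y\rangle=1$ for all $j$. We claim that its entries are distinct if $d$ is large.
 Suppose that $y_a=y_b$ with $a\neq b$. Then $e_a-e_b=\sum_jz_jv_j$ for a non-zero $z\in\Z^n$ with $\Sigma z=0$.
 Since $\Sigma\kappa\neq0$, the map $z\mapsto\sum_jz_ja_j$ is injective on the hyperplane $\Sigma z=0$. Therefore
 $\sqrt2=\lVert\sum_jz_jv_j\rVert\ge(C_1d-C_2)\lVert z\rVert$ with constants $C_1,C_2>0$ independent of $d$. This is impossible for large $d$.
 Thus Proposition \ref{prop:criterion} applies to $I$.

 Next we write $u=\sum_j\beta_jv_j$ and estimate the coefficients. Let $\delta_j$ be the determinant of $(a_1,\ldots,a_n)$ with $a_j$ replaced by $u$.
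 Since $\det(v_1,\ldots,v_n)=\pm1/m$, Cramer's rule gives
 \[
  \beta_j=\pm m\bigl(\delta_jd^{n-1}+O(d^{n-2})\bigr),
 \]
 with a sign independent of $j$. We have $\sum_j\delta_ja_j=\det(a_1,\ldots,a_n)u=0$ and $\delta_n\neq0$, so $(\delta_1,\ldots,\delta_n)$ is a non-zero multiple
 of $\kappa$. It follows that all $\beta_j$ have the same sign when $d$ is large.

 Let $w\in W(I)$. The number $\langle v_j,w\rangle$ is positive, and it lies in $\frac1m\Z$ because $mv_j\in Q$. Hence
 \[
  \wid(w)\ge\lvert\langle u,w\rangle\rvert=\sum_j\lvert\beta_j\rvert\langle v_j,w\rangle\ge\frac1m\sum_j\lvert\beta_j\rvert
  =\Bigl(\sum_j\lvert\delta_j\rvert\Bigr)d^{n-1}+O(d^{n-2}).
 \]
 It remains to compute the sum. The determinant $\det(b_1,\ldots,b_{n-1},u)$ is that of the identity matrix of size $n-1$ with $\frac1{n+1}$ subtracted
 from every entry, which is $1-\frac{n-1}{n+1}=\frac2{n+1}$. So we obtain
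 \[
  \sum_j\lvert\delta_j\rvert=\frac{\Sigma\kappa}{\kappa_n}\lvert\delta_n\rvert=\frac{(n+1)t+s}{2t+s}\Bigl(1-\frac1t\Bigr)^{n-1}\frac2{n+1}.
 \]
 By Proposition \ref{prop:criterion}, this number is a lower bound for $\liminf B(n,d)/d^{n-1}$ along our residue class.
 It tends to $1$ as $t\to\infty$, which finishes the proof.
\end{proof}

\subsection{The case of large dimension}\label{subsec:dimension}
It remains to prove Theorem \ref{thm:main} (iv). Assume $d\ge3$ and $n\ge d+1$, and put $q=d-1$ and $k=n-d-1$. We rename the $n+1=k+d+2$ variables as
\[
 x_0,\ldots,x_k,\qquad z_1,z_2,z_3,z_4,\qquad s_1,\ldots,s_{d-3},
\]
and put $s=s_1\cdots s_{d-3}$, which is $1$ if $d=3$. Let $I\subset J$ be the set of exponents of the monomials
\[
 x_j^qx_{j+1}\quad(0\le j<k),\qquad z_1^qz_2,\qquad z_1z_3z_4s,\qquad x_kz_2z_3s,\qquad z_4^d .
\]
For $y\in\R^{n+1}$ and a monomial $x^i$ of any degree, we write $y[x^i]=\langle i,y\rangle$. We have the identity
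\begin{equation}\label{eq:identity}
 d\,\Sigma y=y[x_0]+\sum_{j=0}^{k-1}y[x_j^qx_{j+1}]+y[z_1^qz_2]+y[z_1z_3z_4s]+q\,y[x_kz_2z_3s]+\frac qd\,y[z_4^d],
\end{equation}
since each variable appears on the right with total coefficient $1+q=d$.

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
 We begin by checking the assumption of Proposition \ref{prop:criterion}. Given integers $y[s_1],\ldots,y[s_{d-3}]$, we define the other entries of $y$ by
 \begin{gather*}
  y[x_j]=-d(-q)^j,\qquad y[z_1]=-(-q)^k,\qquad y[z_2]=-q\,y[z_1],\\
  y[z_3]=-y[z_1]-y[s],\qquad y[z_4]=0 .
 \end{gather*}
 Then $\langle i,y\rangle=0$ for all $i\in I$, and \eqref{eq:identity} gives $\Sigma y=-1$. So $\langle i-c,y\rangle=d/(n+1)$ for all $i\in I$.
 The entries $y[x_0],\ldots,y[x_k],y[z_4]$ are distinct multiples of $d$, while $y[z_1]$, $y[z_2]$ and $-y[z_1]$ are distinct and prime to $d$.
 If $d=3$, this shows that all entries of $y$ are distinct. If $d\ge4$, the same holds once we take the $y[s_j]$ to be distinct and sufficiently large.

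 Now let $w\in W(I)$. We put $l=\min_{i\in I}\langle i,w\rangle$ and $y'=w-\frac ld\one$. Then $\langle i,y'\rangle\ge0$ for all $i\in I$, and
 $d\,\Sigma y'=d\,\Sigma w-(n+1)l$ is a negative integer. Put $r_j=y'[x_j^qx_{j+1}]\ge0$ and $r=\sum_{j<k}r_j$.
 Applying \eqref{eq:identity} to $y'$, we get $y'[x_0]\le-1-r$. The recursion $y'[x_{j+1}]=-q\,y'[x_j]+r_j$ then gives
 \[
  \lvert y'[x_k]\rvert=\Bigl\lvert(-q)^ky'[x_0]+\sum_{j=0}^{k-1}(-q)^{k-1-j}r_j\Bigr\rvert\ge q^k(1+r)-q^{k-1}r\ge q^k .
 \]
 Since $y'[x_0]<0\le y'[z_4]$, the width of $y'$ is at least the absolute value of each of its entries.
 Hence $\wid(w)=\wid(y')\ge q^k$, and Proposition \ref{prop:criterion} yields $B(n,d)\ge(d-1)^{n-d-1}$.
\end{proof}

\end{document}
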